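\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Ah}{\hat A}
\newcommand{\RL}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IND}{\mathbb I}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\widetilde E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\head}[1]{\par\medskip{\sc #1}}
\newcommand{\pf}[1]{\par\medskip{\em Proof of #1}:}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\title{Sharp Asymptotics for Efficient Sphere-Covering\\
and the Optimality of Random Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
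We study the smallest mass of a codebook whose distortion balls cover all
but a fraction $\epsilon$ of a product probability space. Kontoyiannis
found its exponential growth rate. For a finite reproduction alphabet and
an arbitrary mass function, we determine the mass up to a bounded factor.
For sources with infinitely many distinguishable letters and a unique
optimal test channel, we prove that the best random codebook is optimal up
to a factor $1+o(1)$. Under regularity conditions this gives the constant
term of the log-mass in closed form. For finite source alphabets the same
formula is correct to within $1-\gamma\approx0.423$ nats, where $\gamma$
is Euler's constant. The method also gives the exact constant term for the
Gaussian source, and it shows that small congruent caps of total measure
one cover at most a fraction $1-1/e+o(1)$ of a high-dimensional sphere.

\medskip
\noindent{\bf Index Terms} -- Sphere covering, data compression,
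measure-concentration, finite blocklength, Gaussian comparison.
\end{abstract}

\section{Introduction}

Let $P$ be a probability measure on a Polish space $A$ and let $\Ah$ be a
finite set. Fix a bounded measurable distortion measure
$\rho:A\times\Ah\to[0,\infty)$ and a mass function $M:\Ah\to(0,\infty)$.
For $\bx\in A^n$, $\by\in\Ah^n$ and $C\subset\Ah^n$, put
\[
\rho_n(\bx,\by)=\frac1n\sum_{i=1}^n\rho(x_i,y_i),\qquad
M^n(\by)=\prod_{i=1}^nM(y_i),\qquad M^n(C)=\sum_{\by\in C}M^n(\by),
\]
and let $[C]_D$ be the set of $\bx$ such that $\rho_n(\bx,\by)\le D$ for
some $\by\in C$. Kontoyiannis \cite{K} proved that, among sets with
$P^n([C_n]_D)\to1$, the best exponent of $M^n(C_n)$ is
\begin{equation}\label{eq:R}
R(D)=\inf_{(X,Y):\;X\sim P,\;E\rho(X,Y)\le D}\{I(X;Y)+E\log M(Y)\}.
\end{equation}
[All logarithms are natural.] The associated error exponents were found by
Kontoyiannis and Sezer \cite{KS}. Here we fix $\epsilon\in(0,1)$, set
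\[
m_n^*=\min\{M^n(C):\;P^n([C]_D)\ge1-\epsilon\},
\]
and ask a finer question:
\begin{quote}
$(*)$\quad{\em What is $m_n^*$, up to a factor $1+o(1)$? Can a carefully
designed codebook improve on a random one by a constant factor?}
\end{quote}

The difficulty lies in the converse. Balls of total probability $a$ leave
at least $1-a$ uncovered, whereas randomly placed balls leave about
$e^{-a}$. Converses based on a union bound see only the first quantity.
Our main result, Theorem~2, shows that for sources with infinitely many
distinguishable letters the second quantity is asymptotically a lower
bound for every codebook. Together with an explicit evaluation of the best
random codebook, this answers $(*)$ for such sources under the regularity
conditions of Section~2. For finite source alphabets we fall short of a
full answer: our explicit upper and lower bounds differ by the factor
$e^{1-\gamma}\approx1.53$.

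Below, $\bar\Phi$ is the standard normal tail function, $\varphi$ is the
standard normal density, and $z=\bar\Phi^{-1}(\epsilon)$.

\head{Example 1. (Lossy Data Compression)}
When $M\equiv1$, $m_n^*$ is the least size of a code with
excess-distortion probability at most $\epsilon$. Ingber and Kochman
\cite{IK} and Kostina and Verd\'u \cite{KV} showed that
$\log m_n^*=nR(D)+z\sqrt{nV}+O(\log n)$, where $V$ is the dispersion of
the source. The sharpest results we know of replace the remainder by
$\frac12\log n+O(1)$. They are due to Tan \cite{Tan} for finite alphabets
and to Mahmood \cite{Mah} for the Gaussian source. In lossless coding the
constant term goes back to Strassen \cite{Str}. Theorem~3 and Corollary~2
address the constant term in the lossy case.

\head{Example 2. (Converse Measure Concentration)}
When $A=\Ah$ and $M=P$, $m_n^*$ is the least probability of a set whose
$D$-blowup has probability at least $1-\epsilon$. This is the motivating
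example of \cite{K}. Theorem~1 determines this probability up to a bounded
factor; see Corollary~1 for the binary cube.

\head{Example 3. (Partial Coverings of the Euclidean Sphere)}
How much of $S^{n-1}$ can be covered by $N$ caps of measure $1/N$? Random
caps cover about $1-1/e$. Erd\H{o}s, Few and Rogers \cite{EFR} gave an
upper bound of about $0.923$ for large $n$ and $N\to\infty$. Hoehner and
Kur conjectured that $1-1/e$ is asymptotically optimal, and proved it for
antipodal configurations with $\log N=o(\sqrt n)$ \cite{HK}; see
\cite{GHK} for related work on polytopes. Theorem~4 proves it without
either restriction.

\medskip
Section~2 states the results for finite $\Ah$ and ends with the proof of
Theorem~1. Theorems~2 and~3 are proved in Sections~3 and~4. Section~5
treats the sphere and the Gaussian source. The technical lemmas are proved
in the Appendix.

\section{The Memoryless Case}

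A letter $a\in A$ matters only through the vector
$(\rho(a,b))_{b\in\Ah}$. We therefore identify it with this vector, and
take $A$ to be a compact subset of $\RL^{\Ah}$ on which $P$ has full
support. In Sections~2--4 we assume:
\begin{quote}
(A)\quad $D>D_{\min}=E\min_b\rho(X,b)$, and no minimizer in (\ref{eq:R})
has $X$ and $Y$ independent.
\end{quote}
For $M\equiv1$ this says exactly that $D_{\min}<D<\min_bE\rho(X,b)$.
For a distribution $Q$ on $\Ah$, let
\[
\cD_Q=\{\rho(a,b)-\rho(a,b')-\rho(a',b)+\rho(a',b'):\;
a,a'\in A,\ Q(b)Q(b')>0\}.
\]
The first lemma is the weighted form of the usual optimality conditions
\cite{Cs}.

\head{Lemma 1.} {\em There are a unique $\lambda>0$ and a unique
continuous $\jmath:A\to\RL$ such that, with
\[
g_b(a)=\frac{e^{\jmath(a)-\lambda(\rho(a,b)-D)}}{M(b)},
\]
every minimizer in (\ref{eq:R}) has the form $W(b|a)=Q(b)g_b(a)$, where
$Q$ is its output law. We have $E\jmath(X)=R(D)$ and
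$\bar g_b:=Eg_b(X)\le1$ for all $b$. The output laws of the minimizers
form the nonempty compact set
\[
\cQ=\Big\{Q:\;\sum_bQ(b)g_b\equiv1,\quad
\sum_bQ(b)E[g_b(X)\rho(X,b)]=D\Big\}.
\]
Every $Q\in\cQ$ has $\bar g_b=1$ on its support, $E_Q\log M<R(D)$, and
$\cD_Q\ne\{0\}$.}

\medskip
Write $V=\Var\jmath(X)$ and $t_n=nR(D)+z\sqrt{nV}$.

Next we say what we mean by a random codebook. An {\em intensity} is a
finite measure $\mu$ on $\Ah^n$, and its {\em mass} is
$\sum_\by\mu(\by)M^n(\by)$. Let $B(\bx)=\{\by:\rho_n(\bx,\by)\le D\}$ and
$\bX\sim P^n$. If each word $\by$ is selected independently with
probability $1-e^{-\mu(\by)}$, the expected uncovered probability is
\[
\cE(\mu)=E\,e^{-\mu(B(\bX))}.
\]
Let $m_n^{\rm r}$ be the least mass of an intensity with
$\cE(\mu)\le\epsilon$. This is the value of a convex program.

\head{Theorem 1.} {\em We have $m_n^*\le(1+o(1))m_n^{\rm r}$, and both
$\log m_n^*$ and $\log m_n^{\rm r}$ equal
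\[
nR(D)+z\sqrt{nV}+\tfrac12\log n+O(1).
\]}

\head{Theorem 2.} {\em If $\cQ=\{Q\}$ and $\cD_Q$ is infinite, then
$m_n^*/m_n^{\rm r}\to1$.}

\head{Remark 1.} Both theorems allow $V=0$. For finite $A$ and
$M\equiv1$, the expansion of $\log m_n^*$ in Theorem~1 is Tan's
\cite{Tan}. Our proof of it uses his two main devices: a reverse change of
measure combined with a two-dimensional concentration bound, and a tilted
lower bound on the probability of a ball.

\head{Remark 2.} Theorem~2 applies, for instance, to every bounded real
source with infinite support, under squared error, for any finite
$\Ah\subset\RL$, any $M$, and any $D$ satisfying (A). Indeed, the
functions $a\mapsto e^{2\lambda ab}$ are linearly independent on an
infinite set, so $Q$ is unique.

\medskip
To evaluate the constant term we need some regularity. Let
$b_0,\dots,b_k$ be the letters with $\bar g_b=1$, and assume:
\begin{quote}
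(B)\quad The functions $g_{b_0},\dots,g_{b_k}$ are linearly independent,
so that $\cQ=\{Q\}$, and all $Q(b_j)>0$. The law of $\jmath(X)$ is
nonlattice. Either $\cD_Q$ generates a dense subgroup of $\RL$, or $\rho$
is integer-valued and $\cD_Q$ generates $\ZZ$.
\end{quote}
Put $\lambda_n=\lambda$ in the dense case, and
$\lambda_n=(1-e^{-\lambda})e^{\lambda(nD-\lfloor nD\rfloor)}$ in the
integer case. Hamming distortion on three or more letters falls under the
integer case.

Let $(X,Y)$ be the minimizer in (\ref{eq:R}), and let
$\Pi:\RL^{k+1}\to\RL^k$ delete the first coordinate. Define
\begin{gather*}
\xi=\big(\rho(X,Y),\IND_{\{Y=b_1\}},\dots,\IND_{\{Y=b_k\}}\big),\qquad
\zeta(a)=E[\xi|X=a]-E\xi,\\
\Sigma=E\Cov(\xi|X),\qquad\Gamma=\Cov(\Pi\xi),\qquad
H=\Pi\Sigma^{-1}\Pi^\top-\Gamma^{-1},\qquad T=H^{-1/2}\Pi\Sigma^{-1}.
\end{gather*}
We check in Section~4 that $\Sigma$, $\Gamma$ and $H$ are positive
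definite. Let $(\mathsf J,\mathsf Z)$ be a centered Gaussian vector with
the covariance of $(\jmath(X),\zeta(X))$, and let $Z$ have the law of
$\mathsf Z$ given $\mathsf J=z\sqrt V$. With $d_1,\dots,d_k$ the
eigenvalues of $\Cov(TZ)$, set
\begin{align*}
K&=\frac12\Big[\log\frac{2\pi\det\Sigma}{\det\Gamma}
+E[Z^\top\Sigma^{-1}Z]-|E[TZ]|^2-\sum_{j:\,d_j>1}(d_j-1-\log d_j)\Big],\\
t_n^*&=t_n+\frac{E[(\jmath(X)-R(D))^3]}{6V}\,(z^2-1),\\
\Theta_n&=t_n^*+\tfrac12\log n+\log\lambda_n+K.
\end{align*}

\head{Theorem 3.} {\em Assume (B), and let $\gamma$ be Euler's constant.
\begin{itemize}
\item[$(i)$] $\log m_n^{\rm r}=\Theta_n-\gamma+o(1)$.
\item[$(ii)$] $\Theta_n-1-o(1)\le\log m_n^*\le\Theta_n-\gamma+o(1)$.
\item[$(iii)$] If $\cD_Q$ is infinite, then
$\log m_n^*=\Theta_n-\gamma+o(1)$.
\end{itemize}}

\head{Remark 3.} We do not know whether Theorem~2, and hence $(iii)$,
holds for finite $A$. The proof exchanges pairs of source letters so as to
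change the distortions by arbitrarily small nonzero amounts, and a finite
alphabet has no such pairs.

\medskip
For the setting of Example~2, Theorem~1 gives the following.

\head{Corollary 1. (Converse Measure Concentration)} {\em Consider the
binary cube with Hamming distortion, $P(1)=p\in(0,\frac12]$ and $M=P$. For
every $0<D<1-p$,
\[
\min\{P^n(C):P^n([C]_D)\ge1-\epsilon\}
=\sqrt n\,\exp\{nR(D)+z\sqrt{nV}+O(1)\}.
\]}

Condition (A) is verified for this case in the Appendix.

\medskip
We now collect the estimates used in all the proofs. Throughout, $n$ is
large, and $c,c'$ are positive constants that may change from line to
line. Put
\[
J=\sum_{i=1}^n\jmath(X_i),\qquad S_\by=\sum_{i=1}^n\rho(X_i,y_i)-nD,\qquad
w_n=\begin{cases}n^{-1/2}&\text{if }V>0,\\1&\text{if }V=0.\end{cases}
\]
Let $P_\by$ be the product law under which $X_i$ has $P$-density
$g_{y_i}/\bar g_{y_i}$, and let $\bar g(\by)=\prod_i\bar g_{y_i}\le1$. By
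the definition of $g_b$, for all $f\ge0$,
\begin{equation}\label{eq:back}
Ef(\bX)=M^n(\by)\,\bar g(\by)\,E_\by\big[f(\bX)e^{\lambda S_\by-J}\big].
\end{equation}
Let $\cT_n$ be the set of $\bx$ whose empirical measure is within $o(1)$
of $P$ in the bounded-Lipschitz metric. By Hoeffding's inequality and the
compactness of $A$, the $o(1)$ can be chosen so that
$P^n(\cT_n^c)\le n^{-2}$. Averages of a continuous function along $\bx$
converge to its $P$-mean, uniformly on $\cT_n$.

\head{Lemma 2.} {\em There is a sequence $\eta_n\to0$ with the following
properties. Call $\by$ typical if its type is within $\eta_n$ of $\cQ$.
Then, uniformly in $\by$ and $s,t\in\RL$:

$(i)$ If $\by$ is not typical,
$\Pr\{\bX\in\cT_n,\,S_\by\le0\}\le M^n(\by)e^{-nR(D)-n^{2/3}}$.

$(ii)$ If $\by$ is typical,
$\Pr\{S_\by\le s,\ t\le J\le t+1\}\le c'w_nn^{-1/2}M^n(\by)e^{\lambda s-t}$.

$(iii)$ For each bounded $f$ with $Ef(X)=0$,
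\[
E\Big[1+\Big|n^{-1/2}\sum_if(X_i)\Big|^4;\ t\le J\le t+1\Big]=O(w_n).
\]}

By $(i)$, deleting the atypical words from a set or an intensity of mass
at most $e^{nR(D)+O(\sqrt n)}$ changes the uncovered probability by
$O(n^{-2})$. We call this {\em pruning}.

Fix $Q\in\cQ$ and let $\mu_0(\by)=Q^n(\by)/M^n(\by)$. This intensity has
mass one. Let $(X_i,Y_i)$ be independent copies of the corresponding
minimizer. Then
\begin{equation}\label{eq:forw}
\mu_0(\by)=\Pr\{\bY=\by|\bX\}\,e^{\lambda S_\by-J}.
\end{equation}
Write $\Delta=n^{-1/2}E[S_\bY|\bX]$. This is a normalized sum of the kind
in Lemma~2~$(iii)$.

\head{Lemma 3.} {\em On $\cT_n$ we have
$\sqrt n\,\mu_0(B(\bX))\ge e^{-J-c'(1+\Delta^2)}$. Moreover, for all
$t\in\RL$ and $L\ge1$,
\[
E\big[\exp\{-\sqrt n\,e^t\mu_0(B(\bX))\};\ J\le t-L\big]\le c'w_n/L+n^{-2}.
\]}

\head{Lemma 4.} {\em Suppose there are intensities $\mu_n$ of mass
$m_n=\sqrt n\,e^{t_n+O(1)}$ with $\cE(\mu_n)\le\epsilon+o(w_n)$. Then
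$m_n^*$ and $m_n^{\rm r}$ are both at most $(1+o(1))m_n$.}

\pf{Theorem 1}
For a large constant $L_0$,
\[
\Pr\{J>t_n+L_0\}\le\epsilon-cw_n,\qquad
\Pr\{J\ge t_n-L_0\}\ge\epsilon+cw_n.
\]
This follows from the Berry--Esseen theorem if $V>0$, and it is trivial if
$V=0$. By Lemma~3, the intensity $\mu=\sqrt n\,e^{t_n+L_0+L}\mu_0$ has
$\cE(\mu)\le\epsilon$ for a large constant $L$. With Lemma~4 this gives
both upper bounds.

Now let $\mu$ be an optimal intensity, or the counting measure of an
optimal set. Write its mass as $\sqrt n\,e^\ell$, and prune it. In either
case $\bx$ is uncovered with probability at least $1-\mu(B(\bx))$. Summing
Lemma~2~$(ii)$ over words and over unit intervals of $J$ gives
\[
\epsilon+O(n^{-2})\ge\Pr\{J\ge t_n-L_0\}-c'w_ne^{\ell-t_n+L_0}.
\]
Hence $\ell\ge t_n-O(1)$. Finally, Lemma~4 applied to an optimal intensity
gives $m_n^*\le(1+o(1))m_n^{\rm r}$.\qed

\section{Proof of Theorem 2}

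We take an optimal codebook and shuffle many pairs of nearly equal source
letters. This preserves the law of the source, and it adds nearly Gaussian
noise to the distortion of each codeword. Given everything except the
shuffle, covering by any one codeword is a rare Gaussian event. The next
lemma shows that such events cannot cover much more than independent ones.

The guiding idea, that invariance under random displacements forces
Poisson statistics, is familiar from the work of Liggett \cite{Lig} and of
Ruzmaikina and Aizenman \cite{RA} on independent particles. Here the
displacements are correlated. For equal thresholds, the lemma also follows
from Mulgund's sharp comparison with the regular simplex \cite{Mul}. We
need unequal thresholds, and we give a direct proof.

\head{Lemma 5.} {\em There is a function $\omega$, with $\omega(u)\to0$ as
$u\to\infty$, such that for every finite family $(G_j)$ of jointly
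Gaussian standard normal variables and all $u_j\ge u\ge1$,
\[
\Pr\{G_j\le u_j\text{ for all }j\}\ge e^{-\Lambda}-\omega(u),
\qquad\text{where }\Lambda=\sum_j\bar\Phi(u_j).
\]}

\pf{Lemma 5}
Let $r_{jl}$ be the correlations and $p_j=\bar\Phi(u_j)$. Let $F(\tau)$ be
the probability above with $G_j$ replaced by
$\sqrt{1-\tau}\,G_j+\sqrt\tau\,G_j'$, where the $G_j'$ are new independent
standard normals. Write $\varphi_r$ for the standard bivariate normal
density with correlation $r$.

By the Plackett--Slepian formula \cite{Sl}, the derivative of a
nonsingular Gaussian orthant probability in the $(j,l)$ correlation $r$ is
$\varphi_r(u_j,u_l)$ times a conditional probability. Since $F$ is
continuous at $0$, it follows that
\[
F(\tau)-F(0)\le\sum_{j<l:\;r_{jl}<0}\;
\int_{r_{jl}}^{(1-\tau)r_{jl}}\varphi_r(u_j,u_l)\,dr.
\]
For $r<0$,
\[
-\log\big(2\pi\varphi_r(u_j,u_l)\big)
=\frac12\log(1-r^2)+\frac{u_j^2+u_l^2+2|r|u_ju_l}{2(1-r^2)},
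\]
which increases with $|r|$ because $u_j,u_l\ge1$. So each integral is at
most $\tau\int_{r_{jl}}^0\varphi_r\,dr$. By the same formula in dimension
two, this equals
$\tau(p_jp_l-\Pr\{G_j>u_j,G_l>u_l\})$. Therefore
$F(0)\ge F(\tau)-\tau\Lambda^2/2$.

Let $q_j$ be the conditional probability, given $(G_l)$, that the $j$th
perturbed variable exceeds $u_j$. Then $Eq_j=p_j$. Nelson's
hypercontractive inequality \cite{Ne} says that Gaussian smoothing with
correlation $\sqrt{1-\tau}$ is a contraction from $L^{2-\tau}$ to $L^2$.
It gives $Eq_j^2\le p_j^{2/(2-\tau)}\le p_je^{-\tau u^2/4}$. Using
$\prod_j(1-q_j)\ge e^{-\sum_jq_j}-\sum_jq_j^2$ and Jensen's inequality,
\[
F(\tau)=E\prod_j(1-q_j)\ge e^{-\Lambda}-\Lambda e^{-\tau u^2/4}.
\]
Take $\tau=1/u$. If $\Lambda\le u^{1/4}$, the total error is at most
$u^{-1/2}+u^{1/4}e^{-u/4}$. Otherwise $e^{-\Lambda}\le e^{-u^{1/4}}$, and
there is nothing to prove.\qed

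Let $C_n$ be an optimal set, pruned. Let $N_s$ be the number of
$\by\in C_n$ with $S_\by\le s$, and put $N=N_0$. Let $\mu$ be the average
of the counting measure of $C_n$ over all permutations of the coordinates.
It has mass at most $m_n^*$, and $\bar N:=\mu(B(\bX))$ is the conditional
mean of $N$ given the empirical measure of $\bX$.

Fix $L\ge1$ and write
\[
\tE[\,\cdot\,]=w_n^{-1}E[\,\cdot\,;\ \bX\in\cT_n,\ |J-t_n|\le L].
\]
By Lemma~2 and Theorem~1, there is a constant $c_L$ such that
\begin{equation}\label{eq:int}
\tE[1]\le c_L,\qquad\tE[N_s]\le c_Le^{\lambda s}\quad\text{for all }s\in\RL.
\end{equation}
In Steps~1 and~2 we prove that
\begin{equation}\label{eq:poisson}
\limsup_{n\to\infty}\tE\big[e^{-\bar N}-\IND_{\{N=0\}}\big]\le0,
\end{equation}
and in Step~3 we deduce the theorem. We use large parameters
$u,\sigma,s_0,k_0$ and a small parameter $\delta$, none of which depends
on $n$.

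\subsection{Step 1:}
Consider the vector
$(\rho(a,b)-\rho(a,b'))_{b,b'\in{\rm supp}\,Q}$. As $a$ ranges over $A$,
it takes infinitely many values in a bounded set. So, for arbitrarily
small $\delta>0$, two of these values are at sup-norm distance exactly
$\delta$. Let $(\hat b_1,\hat b_2)$ be a coordinate where this distance is
attained. Let $A_1,A_2\subset A$ be the preimages of the open
$\delta/4$-balls around the two values. These are disjoint nonempty open
sets, so each contains at least $cn$ coordinates of every $\bx\in\cT_n$.

Put $r=\lfloor\sigma^2/\delta^2\rfloor$. Given $\bX\in\cT_n$, choose
distinct positions $I_1,\dots,I_r$ uniformly among those with
$X_i\in A_1$. Independently, choose $I_1',\dots,I_r'$ in the same way for
$A_2$. Let $\cG$ be generated by the unordered pairs $\{I_j,I_j'\}$, the
letters $X_{I_j}$ and $X_{I_j'}$, and the letters at all the other
positions.

Exchanging the two letters of a pair, together with the labels $I_j$ and
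$I_j'$, preserves the joint law. So, given $\cG$, the orientations of the
pairs are independent fair signs $\varepsilon_j$, and
\[
S_\by=\bar S_\by+\sum_{j=1}^r\alpha_{\by j}\varepsilon_j,
\]
where $\bar S_\by$ and the $\alpha_{\by j}$ are $\cG$-measurable. The
empirical measure of $\bX$, and hence $J$, is also $\cG$-measurable. By
construction, $|\alpha_{\by j}|\le\delta$ if $y_{I_j}$ and $y_{I_j'}$ lie
in ${\rm supp}\,Q$, and $|\alpha_{\by j}|\ge\delta/4$ if
$(y_{I_j},y_{I_j'})=(\hat b_1,\hat b_2)$.

Let $2\beta>0$ be the minimum of $Q(b)g_b(a)$ over $a\in A$ and
$b\in{\rm supp}\,Q$. It does not depend on our parameters. Put
$\sigma_\by^2=\sum_j\alpha_{\by j}^2$, and call $\by$ {\em good} if
\[
\max_j|\alpha_{\by j}|\le\delta\qquad\text{and}\qquad
\sigma_\by\ge\beta\sigma/8.
\]
This property is $\cG$-measurable, and good words have
$\sigma_\by\le\sigma$. We claim that
\begin{equation}\label{eq:bad}
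\tE\,\#\{\by\in C_n\text{ not good}:S_\by\le0\}
\le\frac{4c_L}{\beta^2r}+o(1).
\end{equation}

The types of the words in $C_n$ tend to $Q$. By Hoeffding's inequality,
the following therefore holds with $P_\by$-probability at least
$1-e^{-cn}$: for $l=1,2$, a fraction at least $\beta$ of the positions
with $X_i\in A_l$ have $y_i=\hat b_l$. By (\ref{eq:back}), the pairs
$(\bX,\by)$ for which this fails contribute at most
$w_n^{-1}m_n^*e^{-t_n+L-cn}=o(1)$ to (\ref{eq:bad}).

Fix any other pair $(\bX,\by)$. With probability $1-o(1)$, all $2r$ chosen
positions have $y_i\in{\rm supp}\,Q$. The number of $j$ with
$(y_{I_j},y_{I_j'})=(\hat b_1,\hat b_2)$ is, up to $o(1)$ in total
variation, binomial with success probability at least $\beta^2$. By
Chebyshev's inequality it is at least $\beta^2r/2$, except with
probability $4/(\beta^2r)+o(1)$. In that case
$\sigma_\by^2\ge\beta^2r\delta^2/32\ge\beta^2\sigma^2/64$. Now
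(\ref{eq:int}) gives (\ref{eq:bad}).

\subsection{Step 2:}
We discard the good words for which $\bar S_\by$ is too small or too
large.

Suppose $\by$ is good and $\bar S_\by\le u\sigma$. For small enough
$\delta$, the Berry--Esseen theorem gives
$\Pr\{S_\by\le-\sigma|\cG\}\ge\frac12\bar\Phi(8(u+1)/\beta)$. Applying
(\ref{eq:int}) with $s=-\sigma$,
\begin{equation}\label{eq:shallow}
\tE\,\#\{\by\text{ good}:\bar S_\by\le u\sigma\}
\le\frac{2c_Le^{-\lambda\sigma}}{\bar\Phi(8(u+1)/\beta)}.
\end{equation}

By symmetry, $\Pr\{S_\by\le\bar S_\by|\cG\}\ge\frac12$ for every word, so
\begin{equation}\label{eq:count}
\tE\,\#\{\by\in C_n:\bar S_\by\le s\}\le2c_Le^{\lambda s}.
\end{equation}
Combining this with Hoeffding's inequality gives, for positive integer
$s_0$,
\begin{equation}\label{eq:deep}
\tE\,\#\{\by\text{ good}:\bar S_\by>s_0,\ S_\by\le0\}
\le2c_L\sum_{s\ge s_0}e^{\lambda(s+1)-s^2/(2\sigma^2)}.
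\end{equation}

Let $C'$ be the $\cG$-measurable set of good words with
$u\sigma<\bar S_\by\le s_0$, and let $N'\le N$ count those with
$S_\by\le0$. By (\ref{eq:count}),
\begin{equation}\label{eq:many}
\tE\,\IND_{\{|C'|>k_0\}}\le2c_Le^{\lambda s_0}/k_0.
\end{equation}

On the event $|C'|\le k_0$, replace the signs $\varepsilon_j$ by
independent standard normals. This changes $\Pr\{N'=0|\cG\}$ and
$E[N'|\cG]$ by at most a deterministic amount $\vartheta(\delta)$, which
tends to zero with $\delta$ when $\sigma,s_0,k_0$ are fixed. To see this,
take any sequence of such coefficient arrays with $\delta\to0$. Along a
subsequence the dimensions, thresholds and covariances converge. By the
Lindeberg theorem both versions then have the same Gaussian limit. Its
distribution function is continuous, since its variances are at least
$(\beta\sigma/8)^2$.

The normalized thresholds $\bar S_\by/\sigma_\by$ are at least $u$. So
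Lemma~5 gives, on $|C'|\le k_0$,
\[
\Pr\{N'=0|\cG\}\ge e^{-E[N|\cG]}-\omega(u)-2\vartheta(\delta).
\]
Conditioning on the empirical measure and applying Jensen's inequality,
$\tE\,e^{-E[N|\cG]}\ge\tE\,e^{-\bar N}$. Also
$\IND_{\{N=0\}}\ge\IND_{\{N'=0\}}-(N-N')$. Hence the left side of
(\ref{eq:poisson}) is at most $c_L(\omega(u)+2\vartheta(\delta))$ plus the
right sides of (\ref{eq:bad}), (\ref{eq:shallow}), (\ref{eq:deep}) and
(\ref{eq:many}). Choosing $u,\sigma,s_0,k_0,\delta$ in this order makes
all these terms arbitrarily small. This proves (\ref{eq:poisson}).

\subsection{Step 3:}
Fix $\eta>0$ and let $\mu'=\mu+\eta m_n^*\mu_0$. We split $\cE(\mu')$
according to the value of $J$.

For large $L$, Lemma~3 shows that the region $J<t_n-L$ contributes
$O(w_n/L)$. By (\ref{eq:poisson}), the region $|J-t_n|\le L$ contributes
at most $\Pr\{N=0,|J-t_n|\le L\}+o(w_n)$. The remaining region contributes
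at most
\[
\Pr\{J>t_n+L\}\le\Pr\{N=0,\,J>t_n+L\}+E[N;\,J>t_n+L],
\]
and the last term is $O(w_ne^{-L})$ by Lemma~2~$(ii)$.

Since $L$ is arbitrary, $\cE(\mu')\le\epsilon+o(w_n)$. Lemma~4 now gives
$m_n^{\rm r}\le(1+\eta+o(1))m_n^*$. As $\eta$ is arbitrary, this and
Theorem~1 complete the proof.\qed

\section{Proof of Theorem 3}

By Theorems~1 and~2, it is enough to prove $(i)$ and the lower bound in
$(ii)$. We use the following form of Stone's local limit theorem
\cite{Sto}.

\head{Lemma 6.} {\em Let $\mathbb G=\RL^{l}\times\ZZ^{d-l}$. For each $n$,
let $(U_{ni},V_{ni})$, $1\le i\le n$, be independent, uniformly bounded
random vectors with $U_{ni}\in\mathbb G$. Suppose their average covariance
converges, and the $U$-block of the limit is nonsingular. Suppose also
that, for every compact
$F\subset(\RL^l\times[-\pi,\pi]^{d-l})\setminus\{0\}$,
\begin{equation}\label{eq:aper}
\limsup_{n\to\infty}\;\sup_{\theta\in F}\;
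\frac1n\sum_i\big|Ee^{{\rm i}\theta\cdot U_{ni}}\big|<1.
\end{equation}
Let $(\mathsf U_n,\mathsf V_n)$ be Gaussian, with the limiting covariance
and with the mean of $n^{-1/2}\sum_i(U_{ni},V_{ni})$, and let $\psi_n$ be
the density of $\mathsf U_n$. Then, uniformly in $v\in\mathbb G$,
\[
n^{d/2}Ef\Big(\sum_iU_{ni}-v,\frac1{\sqrt n}\sum_iV_{ni}\Big)
=\psi_n\Big(\frac v{\sqrt n}\Big)\int_{\mathbb G}
E\Big[f(t,\mathsf V_n)\Big|\mathsf U_n=\frac v{\sqrt n}\Big]dt+o(1).
\]
Here $dt$ is Lebesgue measure times counting measure, and $f$ is any
bounded measurable function of compact support whose discontinuity set has
$dt$-null sections for each value of the second argument.}

\medskip
We will apply this with an additional factor
$e^{\lambda S}\IND_{\{S\le0\}}$ in $f$, which integrates to $1/\lambda_n$.
Its unbounded support is harmless, by the concentration bound
(\ref{eq:esseen}) of the Appendix.

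\subsection{Step 1:}
We first solve the limiting optimization problem. Suppose $\theta\cdot\xi$
is a function of $X$. Then the first coordinate of $\theta$ vanishes,
because $\cD_Q\ne\{0\}$, and so $\theta=0$. Thus $\Sigma\succ0$. Next,
$\Gamma-\Pi\Sigma\Pi^\top$ is the covariance of
$(Q(b_j)g_{b_j}(X))_{1\le j\le k}$. It is positive definite, because the
$g_{b_j}$ are linearly independent and $\sum_{j=0}^kQ(b_j)g_{b_j}=1$.
Hence
$\Pi\Sigma^{-1}\Pi^\top\succeq(\Pi\Sigma\Pi^\top)^{-1}\succ\Gamma^{-1}$,
that is, $H\succ0$.

Let $\varphi_\Sigma$ and $\varphi_\Gamma$ be the centered normal densities
with these covariances. For $u\in\RL^k$ and $v\in\RL^{k+1}$, completing
the square gives
\[
\kappa(u,v):=\frac{\varphi_\Sigma((0,u)-v)}{\varphi_\Gamma(u)}
=\kappa_0(v)\,e^{-|H^{1/2}u-Tv|^2/2},
\]
where
\[
\log\kappa_0(v)=\frac12\Big[\log\frac{\det\Gamma}{2\pi\det\Sigma}
-v^\top\Sigma^{-1}v+|Tv|^2\Big].
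\]
Work in an orthonormal eigenbasis of $\Cov(TZ)$, and put
$\hat d_j=\max\{d_j,1\}$. As in reverse water-filling, let $\nu$ be the
law of $u$ under which $H^{1/2}u$ is normal with mean $E[TZ]$ and
covariance ${\rm diag}(\hat d_j-1)$. Then
\[
h(v):=\int\kappa(u,v)\,\nu(du)=\kappa_0(v)\prod_j\hat d_j^{-1/2}
\exp\Big\{-\frac{(Tv-E[TZ])_j^2}{2\hat d_j}\Big\}.
\]
We claim that
\begin{equation}\label{eq:kkt}
E\log h(Z)=-K,\qquad E\,\frac{\kappa(u,Z)}{h(Z)}\le1\quad\text{for all }u.
\end{equation}
The first identity follows on taking logarithms and using
$E|TZ|^2=|E[TZ]|^2+\sum_jd_j$. The second expectation factors over $j$.
The $j$th factor is $1$ if $d_j\ge1$, and it is
$\exp\{-(1-d_j)(H^{1/2}u-E[TZ])_j^2/2\}$ if $d_j<1$.

\subsection{Step 2:}
Put $Z_n=n^{-1/2}\sum_i\zeta(X_i)$ and $p_n=\varphi(z)/\sqrt{nV}$, and let
$\ell=t_n+O(1)$. The one-term Edgeworth expansion for nonlattice sums
\cite[Section~XVI.4]{Fe} gives
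\begin{equation}\label{eq:edge}
\Pr\{J>\ell\}=\epsilon+p_n(t_n^*-\ell+o(1)).
\end{equation}

We now apply Lemma~6 three times, with $f\ge0$. First, taking
$U_{ni}=\jmath(X_i)$ and $V_{ni}=\zeta(X_i)$,
\begin{equation}\label{eq:llt1}
Ef(J-\ell,Z_n)=p_n\Big(\int Ef(t,Z)\,dt+o(1)\Big).
\end{equation}

Second, for a type $q$ write
$u(q)=\sqrt n\,(q(b_j)-Q(b_j))_{1\le j\le k}$. If $q$ is supported on
$\{b_0,\dots,b_k\}$, let $\mu_q$ be the uniform intensity of mass one on
its type class. This is the restriction of $\mu_0$ to the class, divided
by the $Q^n$-probability of the class. For bounded $u(q)$, that
probability is $n^{-k/2}(\varphi_\Gamma(u(q))+o(1))$.

Condition on $\bX=\bx\in\cT_n$, and take $U_{ni}=\xi(x_i,Y_i)$. The
average covariance tends to $\Sigma$. The average in (\ref{eq:aper}) tends
to $E|E[e^{{\rm i}\theta\cdot\xi}|X]|$, uniformly on compact sets. If this
limit equals $1$, then the first coordinate $\theta_0$ of $\theta$
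satisfies $\theta_0\cD_Q\subset2\pi\ZZ$. By (B) this forces $\theta_0=0$,
and then $\theta=0$. So Lemma~6 and (\ref{eq:forw}) give, uniformly on
$\cT_n$ and for bounded $u(q)$,
\begin{equation}\label{eq:llt2}
\lambda_n\sqrt n\,\mu_q(B(\bX))=e^{-J}\big(\kappa(u(q),Z_n)+o(1)\big).
\end{equation}

Third, we claim that every pruned intensity $\mu$ of mass at most
$\lambda_n\sqrt n\,e^\ell$ satisfies
\begin{equation}\label{eq:llt3}
E\big[\mu(B(\bX))\,e^{J-\ell}f(J-\ell,Z_n)\big]
\le p_n\Big(\sup_u\int E[f(t,Z)\kappa(u,Z)]\,dt+o(1)\Big).
\end{equation}
We use (\ref{eq:back}) for each word. A word with more than $n^{1/4}$
letters outside $\{b_0,\dots,b_k\}$ has $\bar g(\by)\le e^{-cn^{1/4}}$, so
it is negligible. For any other typical word $\by$, of type $q$, apply
Lemma~6 under $P_\by$ with $U_{ni}=(\jmath(X_i),\rho(X_i,y_i))$ and
$V_{ni}=\zeta(X_i)$. Nonsingularity is shown in the proof of
Lemma~2~$(ii)$. For (\ref{eq:aper}), suppose
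$\theta_1\jmath+\theta_2\rho(\cdot,b_j)$ is constant modulo $2\pi$ for
each $j$. Then $\theta_2\cD_Q\subset2\pi\ZZ$, so $\theta_2=0$. Since
$\jmath(X)$ is nonlattice, also $\theta_1=0$.

To identify the limit, let $(\mathsf J,\mathsf Z,(\mathsf S,\mathsf U))$
be centered Gaussian with the covariance of $(\jmath(X),\zeta(X),\xi)$.
Every function of $Y$ is an affine function of $\Pi\xi$. So the mean and
covariance of $((J-nR(D))/\sqrt n,\,S_\by/\sqrt n,\,Z_n)$ under $P_\by$
agree, up to $o(1)$, with those of $(\mathsf J,\mathsf S,\mathsf Z)$ given
$\mathsf U=u(q)$. Moreover, $(\mathsf S,\mathsf U)-\mathsf Z$ is
$N(0,\Sigma)$ and independent of $(\mathsf J,\mathsf Z)$. By Bayes' rule,
Lemma~6 therefore reads
\[
nE_\by\big[e^{\lambda S_\by}f(J-\ell,Z_n);\,S_\by\le0\big]
=\frac{\varphi(z)}{\lambda_n\sqrt V}\int E[f(t,Z)\kappa(u(q),Z)]\,dt+o(1),
\]
uniformly in $\by$. Summing over words proves (\ref{eq:llt3}).

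\subsection{Step 3:}
Let $\phi(a)$ be either $e^{-a}$ or $(1-a)_+$, and put
$\Psi(t)=\phi(e^{-t})$. Then $\Psi$ is the Gumbel or the exponential
distribution function, with mean $\gamma_\phi=\gamma$ or $\gamma_\phi=1$,
respectively. By (\ref{eq:kkt}),
\begin{equation}\label{eq:mean}
\lim_{L\to\infty}\Big(\int_{-L}^LE\Psi(t-\log h(Z))\,dt-L\Big)=K-\gamma_\phi.
\end{equation}

For the lower bounds, let $\mu$ be an optimal intensity in the first case,
and the counting measure of an optimal set in the second. Write its mass
as $\lambda_n\sqrt n\,e^\ell$. By Theorem~1, $\ell=t_n+O(1)$. After
pruning, $a=\mu(B(\bX))$ satisfies $E\phi(a)\le\epsilon+o(p_n)$.

Put $\tau=J-\ell-\log h(Z_n)$, and let $\chi$ be continuous and compactly
supported with $0\le\chi\le1$. The convex function $\phi$ lies above $0$,
above $1-a$, and above its tangent at $e^{-\tau}$. Hence
\[
\phi(a)\ge\IND_{\{J>\ell+L\}}(1-a)+\IND_{\{|J-\ell|\le L\}}\,\chi(Z_n)
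\big[\Psi(\tau)+\Psi'(\tau)-\Psi'(\tau)e^\tau a\big].
\]
Take expectations. By Lemma~2~$(ii)$, $E[a;\,J>\ell+L]=O(p_ne^{-L})$. By
(\ref{eq:llt3}), (\ref{eq:kkt}) and $\int\Psi'=1$, the last subtracted
term has mean at most $p_n(1+o(1))$. Using (\ref{eq:edge}) and
(\ref{eq:llt1}) for the other terms, we obtain
\[
\liminf_{n\to\infty}(\ell-t_n^*)\ge
\int_{-L}^LE\big[\chi(Z)(\Psi+\Psi')(t-\log h(Z))\big]dt-L-1-O(e^{-L}).
\]
Let $\chi\uparrow1$ and then $L\to\infty$. By (\ref{eq:mean}), the right
side tends to $K-\gamma_\phi$. This gives the lower bounds in $(i)$ and
$(ii)$.

For the upper bound in $(i)$, take $\phi(a)=e^{-a}$,
$\ell=t_n^*+K-\gamma$ and $m=\lambda_n\sqrt n\,e^\ell$. For
$|u|\le n^{1/4}$, let $q_u$ be a type on $\{b_0,\dots,b_k\}$ with
$u(q_u)=u+O(n^{-1/2})$. For $\eta>0$, put
\[
\mu=m\int_{|u|\le n^{1/4}}\mu_{q_u}\,\nu(du)+\eta m\mu_0.
\]
By (\ref{eq:llt2}), $\mu(B(\bX))\ge e^{\ell-J}(h(Z_n)-o(1))$ on $\cT_n$,
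uniformly for bounded $Z_n$.

We split $\cE(\mu)$ as before. The region $J<\ell-L$ contributes
$O(p_n/L)$ by Lemma~3. The region $|J-\ell|\le L$, $|Z_n|>r$ has
probability $O(p_nL/r^4)$ by Lemma~2~$(iii)$. On the rest of the window we
use (\ref{eq:llt1}), and on $J>\ell+L$ we use (\ref{eq:edge}). Letting
$r\to\infty$ and then $L\to\infty$, (\ref{eq:mean}) gives
\[
\cE(\mu)\le\epsilon+p_n(t_n^*-\ell+K-\gamma+o(1))=\epsilon+o(p_n).
\]
By Lemma~4, $m_n^{\rm r}\le(1+\eta+o(1))m$, and $\eta$ is arbitrary.\qed

\section{The Gaussian Case}

On the sphere, a small random displacement takes the place of the shuffle
of Section~3.

\head{Theorem 4.} {\em Any $N$ caps of normalized measure $p$ on
$S^{n-1}$ leave uncovered a set of measure at least $e^{-Np}-o(1)$. The
error term tends to zero as $n\to\infty$ and $p\to0$, uniformly in $N$ and
in the centers.}

\medskip
Independent uniform centers leave $(1-p)^N\le e^{-Np}$ uncovered on
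average, so the bound is sharp. Taking $p=1/N$ gives the value $1-1/e$
announced in Example~3.

\pf{Theorem 4}
We may assume that $Np$ is bounded. Write the caps as
$\{x:\langle x,y\rangle\ge a\}$, where $y$ runs over the centers. Since
$p\to0$, we have $a>0$ and $na^2\to\infty$. Let $X$ be uniform on the
sphere, and put $\theta=na/(1-a^2)$ and
$s_y=\theta(a-\langle X,y\rangle)$. The density of $s_y$ is proportional
to
\[
\Big(1+\frac{2s}n-\frac{s^2(1-a^2)}{n^2a^2}\Big)_+^{(n-3)/2}.
\]
This tends to $e^s$ locally uniformly, and it is at most $e^{s/2}$ for
$s\le0$. As $\Pr\{s_y\le0\}=p$, the density of $s_y$ is $p(e^s+o(1))$,
locally uniformly.

Fix $\sigma\ge4$, $s_0>0$ and $\eta\in(0,1)$. Given $X$, let $G$ be a
standard Gaussian vector in $X^\perp$, and put
\[
X'=\frac{X+\tau G}{\sqrt{1+\tau^2|G|^2}},\qquad
\tau=\frac{\sigma\sqrt{1-a^2}}{na}.
\]
By rotation invariance $X'$ is uniform. It lies in the cap at $y$ exactly
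when
\[
\theta\tau\langle G,y\rangle\ge s_y+\theta a\big(\sqrt{1+\tau^2|G|^2}-1\big).
\]
The last term does not depend on $y$, and it tends to $\sigma^2/2$ in
probability. Let $C'=\{y:0\le s_y\le s_0\}$. Uniformly over $y\in C'$, the
left side is $(\sigma+o(1))G_y$, where the $G_y$ are jointly Gaussian and
standard given $X$.

So, outside an event of probability $o(1)$, $X'$ avoids all the caps of
$C'$ provided $G_y\le s_y/\sigma+\sigma/2-\eta$ for all $y\in C'$. We have
$\int_\RL e^s\bar\Phi(s/\sigma+\sigma/2-\eta)\,ds=e^{\sigma\eta}$. By
Lemma~5 and Jensen's inequality, $X'$ therefore avoids these caps with
probability at least
\[
\exp\{-Np\,e^{\sigma\eta}\}-\omega(\sigma/2-\eta)-o(1).
\]
The expected number of other caps containing $X'$ is
\[
Np\Big(1-\int_0^{s_0}e^s\,\bar\Phi(s/\sigma+\sigma/2)\,ds+o(1)\Big),
\]
and the integral tends to $1-2\bar\Phi(\sigma/2)$ as $s_0\to\infty$. Let
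$\eta\to0$ and $s_0\to\infty$, and then $\sigma\to\infty$.\qed

\head{Corollary 2. (Gaussian Source)} {\em Let $A=\Ah=\RL$, $P=N(0,1)$,
$\rho(a,b)=(a-b)^2$ and $M\equiv1$. For every $0<D<1$,
\[
\log m_n^*=\frac n2\log\frac1D+z\sqrt{\frac n2}
+\frac12\log\big(2\pi nD(1-D)\big)-\frac{z^2+2}6-\gamma+o(1).
\]}

\pf{Corollary 2}
Let $r=|\bX|/\sqrt n$, define $r_0$ by $\Pr\{r>r_0\}=\epsilon$, and put
$U=n\log(r/r_0)$. The density of $U$ is $O(n^{-1/2})$ everywhere. On
compact sets it equals $p_n(1+o(1))$, where $p_n=\varphi(z)\sqrt{2/n}$. We
may ignore the event $|U|>n^{2/3}$, which has probability $o(1/n)$.

A distortion ball meets the sphere of radius $r\sqrt n$ in a cap of
angular radius at most $\arcsin(\sqrt D/r)$. By the usual cap asymptotics,
a cap of this radius has measure
\[
p(r)=(1+o(1))\frac{(D/r^2)^{(n-1)/2}}{\sqrt{2\pi n(1-D)}}
=p(r_0)e^{-U+o(1)}.
\]
Fix $\ell\in\RL$ and consider codebooks with
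$\lfloor e^\ell/p(r_0)\rfloor$ words. Apply Theorem~4 on each sphere with
$|U|\le L$, and the union bound on those with $U>L$. The uncovered
probability is then at least
\[
\epsilon+p_n\Big(\int_{-L}^L\exp\{-e^{\ell-t}\}\,dt-L-O(e^{-L})-o(1)\Big).
\]
Letting $L\to\infty$ gives the lower bound
$\epsilon-p_n(\ell+\gamma+o(1))$.

Conversely, choose the words independently and uniformly on the sphere of
radius $\sqrt{n(r_0^2-D)}$. Each covers a cap whose angular radius has
squared sine
\[
\frac D{r^2}-\frac{(r^2-r_0^2)^2}{4r^2(r_0^2-D)},
\]
and hence has measure $p(r_0)\exp\{-U+O(U^2/n)+o(1)\}$. By dominated
convergence, the expected uncovered probability is
$\epsilon-p_n(\ell+\gamma+o(1))$.

It follows that $\log m_n^*=-\log p(r_0)-\gamma+o(1)$. The Edgeworth
expansion gives $nr_0^2=n+z\sqrt{2n}+\frac23(z^2-1)+o(1)$, and
substituting this into $p(r_0)$ yields the formula.\qed

\section*{Appendix}

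\pf{Lemma 1}
The kernels $W$ with $E\rho\le D$ form a nonempty closed bounded convex
subset of $L^2(P)^{\Ah}$. The objective in (\ref{eq:R}) is convex and
continuous there, so the infimum is attained.

The function $R$ is convex and nonincreasing. Let $-\lambda\le0$ be a
subgradient at $D$. Then $R(D)$ is the unconstrained minimum of
$I(X;Y)+E[\log M(Y)+\lambda(\rho-D)]$. Every minimizer in (\ref{eq:R})
attains this minimum and has $\lambda(E\rho-D)=0$. For all $W$ and $Q$,
\[
E\Big[\log\frac{W(Y|X)}{Q(Y)}+\log M(Y)+\lambda(\rho-D)\Big]
\ge E\jmath_Q(X),
\]
where
\[
\jmath_Q(a)=-\log\sum_b\frac{Q(b)}{M(b)}e^{-\lambda(\rho(a,b)-D)}.
\]
Equality holds exactly when
$W(b|a)\propto Q(b)e^{-\lambda\rho(a,b)}/M(b)$. For fixed $W$, the left
side is minimized by the output law of $W$. Hence
$\min_QE\jmath_Q=R(D)$, and every minimizer $W$ has this form with $Q$ its
output law, which minimizes $E\jmath_Q$.

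By the strict convexity of $-\log$, all minimizing $Q$ give the same
function $\jmath=\jmath_Q$. Differentiating $E\jmath_Q$ towards the point
mass at $b$ gives $\bar g_b\le1$. Equality holds on the support of $Q$,
because $\sum_bQ(b)\bar g_b=1$.

If $\lambda=0$ or $\cD_Q=\{0\}$, then $W(b|a)$ does not depend on $a$,
contrary to (A). So $\lambda>0$, $E\rho=D$ and $Q\in\cQ$. The ratios
$W(b|a)/W(b'|a)$ then determine $\lambda$. Conversely, if $Q\in\cQ$, the
kernel $Q(b)g_b(a)$ has output law $Q$ and objective $E\jmath=R(D)$.
Finally, $E_Q\log M=R(D)-I(X;Y)<R(D)$.\qed

\pf{Corollary 1}
We verify (A). For $D<1-p$ we have $R(D)>R(1-p)$ by
\cite[Lemma~1~$(v)$]{K}, so $\lambda>0$ in the preceding proof. A
minimizer with $X$ and $Y$ independent would have $\cD_Q=\{0\}$ and
$E\rho=D$. This forces $Y\equiv0$ and $D=p<\frac12$. But then
\[
\bar g_1=\frac{1-p}p\big[(1-p)e^{-\lambda}+pe^\lambda\big]
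\ge2(1-p)^{3/2}p^{-1/2}>1,
\]
a contradiction.\qed

\pf{Lemma 2}
For $(i)$, it is enough to show that for each fixed $\eta>0$, the words
whose type is at distance at least $\eta$ from $\cQ$ obey the bound with
$c(\eta)n$ in place of $n^{2/3}$. We can then let $\eta_n\to0$ slowly.

Suppose this fails. On $\cT_n$ we have $J=nR(D)+o(n)$. So, by
(\ref{eq:back}), along a subsequence there are words with types tending to
some $q\notin\cQ$ and
\[
\bar g(\by)\,E_\by[e^{\lambda S_\by};\ S_\by\le0,\ \bX\in\cT_n]\ge e^{-o(n)}.
\]
Then $\bar g_b=1$ on the support of $q$. Also, with $P_\by$-probability at
least $e^{-o(n)}$, we have $\bX\in\cT_n$ and $S_\by=o(n)$. By Hoeffding's
inequality this forces $\sum_bq(b)E[g_b\rho(\cdot,b)]=D$, and
$\sum_bq(b)E[g_bf]=Ef$ for every continuous $f$. Hence $q\in\cQ$, a
contradiction.

For the other parts we use a consequence of Esseen's concentration
inequality \cite{Es}. If $U_1,\dots,U_n$ are independent, uniformly
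bounded vectors in $\RL^d$ with $\sum_i\Cov U_i\succeq cnI$, then
\begin{equation}\label{eq:esseen}
\sup_v\Pr\Big\{\sum_iU_i\in v+[0,1]^d\Big\}\le c'n^{-d/2}.
\end{equation}
Indeed, the left side is at most a constant times the integral of the
modulus of the characteristic function over a small fixed ball, and there
this modulus is at most $e^{-cn|\theta|^2}$.

Suppose $V>0$ and $Q\in\cQ$. If $\theta_1\jmath+\theta_2\rho(\cdot,b)$ is
constant for each $b$ in the support of $Q$, then $\theta_2=0$ because
$\cD_Q\ne\{0\}$, and then $\theta_1=0$. By the compactness of $\cQ$, the
covariance of $(J,S_\by)$ under $P_\by$ is therefore at least $cnI$ for
all typical $\by$. If $V=0$, the same argument applies to $S_\by$ alone.
In both cases (\ref{eq:esseen}) bounds the $P_\by$-probability that
$(J,S_\by)$ lies in a unit square by $c'w_nn^{-1/2}$. Insert this into
(\ref{eq:back}) and sum a geometric series over unit intervals of $S_\by$.
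This proves $(ii)$.

Part $(iii)$ is clear if $V=0$. Otherwise, split the sum into two halves.
The fourth moment of each normalized half is bounded. Given one half,
(\ref{eq:esseen}) applied to the other shows that $t\le J\le t+1$ has
conditional probability $O(n^{-1/2})$.\qed

\pf{Lemma 3}
Condition on $\bX=\bx\in\cT_n$, and write $S=S_\bY$ and
$\Lambda(\theta)=\log Ee^{\theta S}$. By (\ref{eq:forw}),
$\mu_0(B(\bx))=e^{-J}E[e^{\lambda S};S\le0]$.

We have $\Lambda'(0)=\sqrt n\,\Delta=o(n)$. Since $E\Var(\rho|X)>0$, we
also have $cn\le\Lambda''\le c'n$ on $[-1,1]$. So $\Lambda'(\theta)=0$ for
some $|\theta|\le c'|\Delta|/\sqrt n$. By convexity,
$\Lambda(\theta)\ge\theta\Lambda'(0)\ge-c'\Delta^2$. Under the law tilted
by $\theta$, the Berry--Esseen theorem gives probability at least
$c/\sqrt n$ to $\{-L_0\le S\le0\}$, for a large constant $L_0$. Therefore
\[
E[e^{\lambda S};S\le0]\ge cn^{-1/2}e^{\Lambda(\theta)-(\lambda+1)L_0},
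\]
which is the first claim.

For the second, note that $\exp\{-e^{s-v}\}\le c'(1+v^2)/s^2$ for $s\ge1$
and $v\ge0$. Apply this with $s=t-J$ and $v=c'(1+\Delta^2)$, and sum
Lemma~2~$(iii)$ over unit intervals of $J$.\qed

\pf{Lemma 4}
Prune $\mu_n$. For a large constant $L_0$, the event
$F=\{\bX\in\cT_n,\ t_n\le J\le t_n+L_0\}$ has probability at least $cw_n$.
By Lemma~2, $E[\mu_n(B(\bX))+\Delta^4;F]=O(w_n)$. So $\mu_n(B(\bX))$ and
$\Delta$ are both bounded on a subset of $F$ of probability at least
$cw_n/2$. By Lemma~3, for fixed $\eta>0$, adding $\eta m_n\mu_0$ to
$\mu_n$ lowers $\cE$ by at least $c(\eta)w_n$.

After pruning again, we have an intensity $\mu$ of mass at most
$(1+\eta)m_n$ with $\cE(\mu)\le\epsilon-cw_n$. This bounds $m_n^{\rm r}$.

Now select each word independently with probability $1-e^{-\mu(\by)}$. The
selected set has expected mass at most $(1+\eta)m_n$. Typical words have
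$M^n(\by)\le m_ne^{-cn}$, because $E_Q\log M<R(D)$ on the compact set
$\cQ$. So the variance of the mass is at most $(1+\eta)m_n^2e^{-cn}$, and
the mass exceeds $(1+2\eta)m_n$ with exponentially small probability.
Given that it does not, the expected uncovered probability is still at
most $\epsilon$. Hence $m_n^*\le(1+2\eta)m_n$, and $\eta$ is
arbitrary.\qed

\pf{Lemma 6}
It is enough to consider a sequence $v=v_n$ along which
$\bar v_n=n^{-1/2}(v_n-E\sum_iU_{ni})$ and $E\mathsf V_n$ each converge or
tend to infinity. Assume first that the $V_{ni}$ are centered. Let $\nu_n$
and $\nu_n'$ be the measures against which $f$ is integrated on the two
sides. Fix a positive, continuous, integrable function $f_0$ on
$\mathbb G$ whose Fourier transform has compact support.

For fixed $\theta'$, consider the characteristic function of
$(\sum_iU_{ni},n^{-1/2}\sum_iV_{ni})$ at $(\theta,\theta')$. For small
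$|\theta|$ its modulus is at most $c'e^{-cn|\theta|^2}$. On compact sets
away from zero it is exponentially small, by (\ref{eq:aper}) and the
arithmetic-geometric mean inequality. After centering and rescaling
$\theta$ by $n^{-1/2}$, it converges to the Gaussian characteristic
function. Fourier inversion and dominated convergence now show that the
Fourier transforms of the finite measures $f_0\nu_n$ and $f_0\nu_n'$
differ by $o(1)$ at every point.

The measures $f_0\nu_n'$ converge weakly, to zero if
$|\bar v_n|\to\infty$. By L\'evy's continuity theorem, $f_0\nu_n$ has the
same weak limit. Restoring the mean $E\mathsf V_n$ translates both
measures by the same vector, so they still have a common vague limit. This
limit gives no mass to the discontinuities of $f$, and the claim
follows.\qed

\end{document}
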